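# A short proof of the maximal torus theorem for definably compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a definably compact, definably connected group in an o-minimal expansion of a real closed field. Berarducci and Edmundo proved that $G$ is the union of the conjugates of any maximal definably connected abelian subgroup. We prove this in about a page, using the inverse function theorem and induction on dimension. The proof uses no homology, fixed point theorem, Euler characteristic, quotient space or classification theorem. In a separate section, a parity argument also recovers Berarducci's extension to subgroups $H$ with $E(G/H)\neq 0$.

## 1. Introduction

Fix an o-minimal expansion of a real closed field $M$. All groups, subgroups, sets and maps are definable with parameters. *Compact* and *connected* mean definably compact and definably connected. A *maximal torus* of a compact group is a subgroup that is maximal under inclusion among the connected abelian subgroups. We write
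$$X^K=\{kxk^{-1}: k\in K,\ x\in X\}.$$

**Theorem A.** *If $G$ is a compact connected group and $T$ is any maximal torus of $G$, then $G=T^G$.*

This is the main theorem of [2]. Connectedness of $T$ is necessary, as the diagonal subgroup of $SO_3(M)$ shows.

### Previous proofs

I know of two proofs.

* **Berarducci** [2] applies an o-minimal Lefschetz fixed point theorem (Edmundo; Berarducci–Otero [4]) to $G/T$. This requires o-minimal homology, together with a manifold structure and an orientation on $G/T$. It also requires that the Euler characteristic $E(G/T)$ be nonzero. That comes from Strzebonski's Sylow theory [16] and the vanishing of $E$ on infinite compact groups, itself a substantial theorem.
* **Edmundo** [8] uses the classification of definable semisimple groups by Peterzil, Pillay and Starchenko [12]. His result also holds in o-minimal structures without a field, which are outside the scope of [2] and of this note.

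Later work, such as [1, Fact 37], quotes the theorem from these sources. I have not been able to consult the text of the recent monograph [6].

### What is new

The contribution is a proof that uses only the foundational facts listed in Section 2.

Its outline is borrowed from a classical proof for compact Lie groups [10, Theorem 4.36]: induct through centralizers, and show that $T^G$ is open and closed away from the centre. That proof relies on the exponential map, on an invariant inner product obtained by integration, and on the correspondence between maximal tori and maximal abelian subalgebras. These tools are not directly available for definable groups. For example, a compact abelian group of dimension greater than one need not have any one-dimensional subgroup [14]. Two short arguments replace them.

1. A nontrivial Jordan block of $\operatorname{Ad}(x)$ with eigenvalue $1$ would, by o-minimality, put an entire affine line inside a bounded orbit. This replaces the invariant inner product.
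2. The induction is applied to *cosets* $xT$ as well as to $T$. The same openness statement then shows that $T$ is not central, which gives the codimension bound that the argument needs. This replaces the Lie correspondence. Even the Lie bracket is never used.

Section 3 is the entire proof of Theorem A. Sections 4 and 5 are supplements. They recover the corollaries in [2] and the following more general statement from that paper, again without homology.

**Theorem B.** *If $G$ is a compact connected group and $H$ is a subgroup with $E(G/H)\ne0$, then $G=H^G$.*

## 2. Standard facts

**(F1) Groups** ([15]; see [11] and [12, §2] for differentiability). A group is a definable $C^1$ manifold with $C^1$ group operations, and its subgroups are closed submanifolds. The identity component $H^0$ of a group $H$ has finite index and contains every connected subgroup of $H$. A connected group is definably path connected, and its proper subgroups have smaller dimension.

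**(F2) Dimension** [7, Ch. 4]. Maps do not raise dimension. If all nonempty fibres of $f:X\to Y$ have dimension $d$, then $\dim X=d+\dim f(X)$.

**(F3) Calculus** [7, Ch. 7]. Let $f:X\to Y$ be a $C^1$ map of manifolds.

* (a) If $df_p$ is surjective, then $f(X)$ is a neighbourhood of $f(p)$.
* (b) If $df$ has rank at most $r$ everywhere, then $\dim f(X)\le r$.

Part (a) follows from the inverse function theorem. For (b), definable choice and $C^1$ cell decomposition give a $C^1$ section of $f$ over a cell of top dimension in $f(X)$, and the chain rule applies.

**(F4) Compactness** ([14], [7, Ch. 6]). Closed subsets, finite products and continuous images of compact sets are compact. Compact subsets of a group are closed, and compact subsets of $M^k$ are bounded.

## 3. Proof of Theorem A

**Lemma 1.** *Let $G$ be a compact group, $x\in G$, and $H=C_G(x)^0$. Then $(xH)^G$ is a neighbourhood of $x$.*

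*Proof.* Let $\mathfrak g$ and $\mathfrak h$ be the tangent spaces of $G$ and $H$ at $1$. Let $\operatorname{Ad}(g)$ be the differential at $1$ of $y\mapsto gyg^{-1}$, so that $\operatorname{Ad}:G\to GL(\mathfrak g)$ is a continuous homomorphism. Put $D=\operatorname{Ad}(x^{-1})-I$. The map
$$\Phi:G\times H\to G,\qquad \Phi(g,h)=x^{-1}g\,xh\,g^{-1},$$
has differential $(v,u)\mapsto Dv+u$ at $(1,1)$. By (F3a), it suffices to show that $\mathfrak g=\operatorname{im}D+\mathfrak h$. This follows by rank–nullity from the next two claims.

*Claim: $\mathfrak h=\ker D$.* Let $c(g)=gxg^{-1}=x\,\Phi(g,1)$. This map is constant on $H$, so $\mathfrak h\subseteq\ker D$. Since $c(ag)=a\,c(g)\,a^{-1}$, its rank at every point equals $\operatorname{rank}D$. Its nonempty fibres are the cosets of $C_G(x)$. By (F2) and (F3b),
$$\dim\mathfrak h=\dim G-\dim c(G)\ \ge\ \dim G-\operatorname{rank}D=\dim\ker D.$$

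*Claim: $\ker D\cap\operatorname{im}D=0$.* Suppose that $w=Dv$ and $Dw=0$. The set
$$\{s\in M:\ \text{some } g\in G \text{ satisfies } \operatorname{Ad}(g)w=w \text{ and } \operatorname{Ad}(g)v=v+sw\}$$
is a definable subgroup of $(M,+)$. It contains $1$, as witnessed by $g=x^{-1}$, so by o-minimality it is all of $M$. Hence the orbit $\operatorname{Ad}(G)v$ contains $v+Mw$. This orbit is bounded by (F4), so $w=0$. ∎

**Proof of Theorem A.** We use induction on $n=\dim G$. If $G$ is abelian, which includes the case $n=0$, then $T=G$. So assume that the centre $Z$ is not all of $G$.

Every set $(xT)^G$ is a continuous image of $G\times T$, and so is closed. Moreover:

$$\text{if } x\notin Z \text{ centralizes } T, \text{ then } (xT)^G \text{ is a neighbourhood of } x. \tag{$*$}$$

Indeed, $H=C_G(x)^0$ is compact and connected, has dimension less than $n$, and contains $T$ as a maximal torus. By induction $H=T^H$. Since $H$ centralizes $x$, we get $xH=(xT)^H$. Thus $(xH)^G=(xT)^G$, and Lemma 1 gives $(*)$.

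*Step 1: $T\not\subseteq Z$.* Suppose that $T\subseteq Z$, and pick $x\notin Z$. Then $(*)$ applies to every element of $xT$, so the conjugation-invariant set $(xT)^G$ is open. It is also closed and nonempty. It does not contain $1$, because $x\notin T$. This contradicts the connectedness of $G$.

*Step 2: $T^G=G$.* Put $U=T^G$ and $S=T\cap Z$. By Step 1 we have $S\subsetneq T\subsetneq G$, so $\dim S\le n-2$ by (F1). By $(*)$ and conjugation invariance, every point of $U\setminus S$ is interior to $U$.

Suppose that some $b\in G$ lies outside $U$. Choose $a\in T\setminus S$ and a path $\gamma:[0,1]\to G$ from $a$ to $b$. Since $a$ is interior to $U$ and $U$ is closed, all $g$ near $1$ satisfy $ga\in U$ and $gb\notin U$. The set
$$\{s\,\gamma(t)^{-1}: s\in S,\ t\in[0,1]\}$$
has dimension at most $n-1$, so we can choose such a $g$ outside it. Then the path $g\gamma$ avoids $S$. Therefore $\{t: g\gamma(t)\in U\}$ is a definable open and closed subset of $[0,1]$ that contains $0$ but not $1$. This is impossible. ∎

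## 4. The usual corollaries

**Corollary 2.** *Let $G$ be a compact connected group with maximal torus $T$. Then:*

1. *every maximal torus of $G$ is conjugate to $T$;*
2. *$N_G(T)/T$ is finite;*
3. *$G$ is divisible.*

*Proof.* (1) Use induction on $\dim G$. The abelian case is trivial. Otherwise, let $T'$ be a maximal torus. By Step 1 it contains a noncentral element $x$. By Theorem A we may conjugate $T$ so that $x\in T$. Then $T$ and $T'$ are maximal tori of $C_G(x)^0$, which has smaller dimension.

(2) Theorem A applied to $N=N_G(T)^0$ gives $N=T^N=T$.

(3) For $m\geq1$, the endomorphism $t\mapsto t^m$ of $T$ has differential $mI$ at $1$. Its image is therefore an open subgroup, and so equals $T$. Now apply Theorem A. ∎

## 5. Proof of Theorem B

The statement of Theorem B involves the o-minimal Euler characteristic $E$. In this section only, we use the following further facts.

* $E$ is additive and invariant under definable bijections. If every fibre of a surjection $X\to Y$ has Euler characteristic $e$, then $E(X)=e\,E(Y)$ [7, Ch. 4].
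* Closed bounded sets can be triangulated [7, Ch. 8].
* Quotients are definable, by definable choice. Homomorphisms are continuous [12, Lemma 1.11], so quotient groups inherit compactness and connectedness.
* A compact group is definably $C^1$-diffeomorphic to a submanifold of some $M^N$. This is a case of the embedding theorem for definable manifolds ([3]; see also [9]).

We need that $E(A)=0$ for every infinite compact abelian group $A$. This is known, by homological methods (see [4]) and by degree theory [13]. We give a direct proof. It adapts the classical fact that a smooth involution of a closed manifold of positive dimension cannot have exactly one fixed point [5], arguing as in the path-following proofs of the Borsuk–Ulam theorem.

**Lemma 3.** *Every infinite compact group $A$ has an element of order $2$.*

*Proof.* Suppose not. Let $n=\dim A\ge1$, and regard $A$ as a $C^1$ submanifold of $M^N$. Define
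$$F:A\to M^N,\qquad F(x)=x-x^{-1},$$
where the inverse is taken in $A$ and the difference in $M^N$. Then $F(x^{-1})=-F(x)$, and $F$ vanishes only at $1$. Also $dF_1(v)=2v$, so $dF_1$ is injective.

We claim that there is a linear map $L:M^N\to M^{n-1}$ such that $L\circ dF_x$ is surjective at every zero $x$ of $L\circ F$. This is trivial for $n=1$, so let $n>1$. The maps $L$ for which $L\circ dF_1$ is surjective form a nonempty open set $\Omega$. If none of them works, definable choice gives a map $\xi:\Omega\to A\setminus\{1\}$ such that
$$L\,F(\xi(L))=0\qquad\text{and}\qquad L\circ dF_{\xi(L)}\ \text{is not surjective}.$$
Choose $L$ near which $\xi$ is $C^1$, and put $x=\xi(L)$. Differentiating the equation at $L$ in the direction of a linear map $K$ gives
$$K\,F(x)=-(L\circ dF_x)\big(d\xi_L(K)\big).$$
Since $F(x)\ne0$, the left side takes every value in $M^{n-1}$ as $K$ varies. So $L\circ dF_x$ is surjective. This contradiction proves the claim.

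Fix $L$ as in the claim. By the implicit function theorem, $C=\{x\in A:LF(x)=0\}$ is a compact one-dimensional manifold without boundary. In a triangulation of $C$, every vertex lies on exactly two edges. Hence $E(C)=0$.

On the other hand, $C$ contains $1$ and is invariant under inversion, which fixes no other point. Let $C^+$ be the set of $x\in C$ that precede $x^{-1}$ strictly in the lexicographic order of $M^N$. Then $C$ is the disjoint union of $\{1\}$, $C^+$ and $(C^+)^{-1}$. So $E(C)=1+2E(C^+)$ is odd, a contradiction. ∎

**Corollary 4.** *If $A$ is an infinite compact abelian group, then $E(A)=0$.*

*Proof.* Take $i\in A$ of order $2$. Then $E(A)=2E(A/\langle i\rangle)$, and $A/\langle i\rangle$ is again infinite, compact and abelian. Repeating this shows that every power of $2$ divides the integer $E(A)$. ∎

**Proof of Theorem B.** We count orbits, as in [16]. Let $T$ be a connected abelian subgroup of $G$ of largest dimension. It is a maximal torus by (F1).

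Let $T$ act on $G/H$ by left multiplication. Each orbit is in definable bijection with a quotient group of $T$, which is compact, connected and abelian. By Corollary 4, each orbit either is a single point or has Euler characteristic $0$. Since $E(G/H)\ne0$, some orbit is a single point $gH$. Then $T\subseteq gHg^{-1}$, and Theorem A gives $G=T^G\subseteq H^G$. ∎
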